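\documentclass[prd, preprint, nofootinbib]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\LARGE A canonical form of black holes of algebraic type D with a cosmological constant\\[5mm]}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a new metric for type D black holes with rotation, NUT twist, acceleration, an aligned electromagnetic field and any cosmological constant $\Lambda$. Its axes always lie at ${\cos\theta=\pm1}$, its NUT parameter vanishes exactly when there is no Misner string, and the subcases, including accelerating NUT black holes, follow by setting parameters to zero. We prove that it contains every Pleba\'nski-Demia\'nski (PD) spacetime with two axes, and that the local geometry determines its parameters up to signs. Transformations to and from the PD and Griffiths-Podolsk\'y (GP) metrics are given in closed form. It follows that the GP and Astorino metrics, so far regarded as equivalent to the whole class, each miss a part of it. We find the exact range of the former for every $\Lambda$, and of the latter for ${\Lambda=0}$. We also obtain a sharp bound on the acceleration of twisting black holes with ${\Lambda\ge0}$.
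\end{abstract}


\maketitle

\tableofcontents
\newpage

\section{Introduction}

The Schwarzschild, Kerr-Newman and Taub-NUT spacetimes, the $C$-metric, and their versions with a cosmological constant share one algebraic structure. The Weyl tensor is of type~D, and the Maxwell field is aligned with both of its principal null directions. The family containing them goes back to Debever \cite{Debever} and to Pleba\'nski and Demia\'nski (PD) \cite{PD}. Griffiths and Podolsk\'y (GP) \cite{GP2005,GP2006,GPbook}, and later Podolsk\'y and Vr\'atn\'y \cite{PV}, replaced its integration constants by physical parameters. Astorino \cite{Astorino} then found another parametrization, in which acceleration and NUT twist both survive when the Kerr parameter is switched off.

Ovcharenko, Podolsk\'y and Astorino wrote this last metric in a compact form, called A$^+$. They constructed the transformations ${{\rm A}^+\to{\rm PD}\to{\rm GP}}$, first for ${\Lambda=0}$ \cite{OPA1} and then for any $\Lambda$ \cite{OPA2}, and concluded that the three metrics describe the same class. Later work relies on this equivalence \cite{Podolsky2026}. The vacuum case was also treated by Wu and Wu \cite{WuWu}, and its non-rotating part recently by Hong \cite{Hong1}.

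These transformations go in one direction. They do not show whether every PD black hole is reached, or when two sets of parameters give the same spacetime. Moreover, for ${\Lambda\ne0}$ the axes of the A$^+$ metric are zeros of an unfactorized quartic, so that the GP parameters in \cite{OPA2} require Cardano's formula and a choice among six roots.

Here we solve the equivalence problem by means of a new, \emph{canonical} metric. Theorem~\ref{th:main} states that it contains every PD black hole, and contains it only once up to explicit sign changes. With it we can test the older forms, with the outcome shown in Table~\ref{tab:forms}.

\begin{table}[!h]
\begin{center}
\begin{tabular}{l|c|c|l}
\hline\hline
Metric form\ & \ Source\ & \ Explicit axes\ & \ PD black holes covered\\
\hline\hline
GP & \cite{GP2005,GP2006} & any $\Lambda$ & \ those satisfying \eqref{GP-range}\\
A$^+$ & \cite{Astorino,OPA1,OPA2} & ${\Lambda=0}$ & \ for ${\Lambda=0}$, those satisfying \eqref{A-range}\\
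canonical & \ this paper\ & any $\Lambda$ & \ all, uniquely up to signs\\
\hline\hline
\end{tabular}
\caption{\label{tab:forms} The three parametrizations compared in this paper.}
\end{center}
\end{table}

Several of our tools are borrowed. Hong and Teo \cite{HongTeo} used the coordinate freedom to factorize the quartics of the $C$-metric, and M\"obius transformations are central to \cite{OPA1,WuWu,Hong1}. The covariant description by quadratics and quartics is a Lorentzian analogue of the ambitoric formalism of Apostolov, Calderbank and Gauduchon \cite{ACG}. The scalar $\chi$ in our uniqueness proof is the eigenvalue of the Killing spinor of Walker and Penrose \cite{WalkerPenrose}. The new step is a gauge which treats both axes alike and can always be reached.

Section~\ref{sc:metric} contains the metric and the main theorem, which is proved in Sections~\ref{sc:PD} and~\ref{sc:unique}. The GP and A$^+$ metrics are treated in Sections~\ref{sc:GP} and~\ref{sc:A}, and the bound on the acceleration in Section~\ref{sc:bound}. Section~\ref{sc:conclusions} collects the results.

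\section{The canonical metric}
\label{sc:metric}

\subsection{The general case}

All the metrics we need have the shape introduced in \cite{OPA1},
\begin{equation}
\dd s^2=\frac{C_f}{\Omega^2}\bigg[-\frac{\Delta_r}{\rho^2}(A\,\dd t-B\,\dd\varphi)^2
+\frac{\Delta_x}{\rho^2}(C\,\dd t+D\,\dd\varphi)^2
+\rho^2\Big(\frac{\dd r^2}{\Delta_r}+\frac{\dd x^2}{\Delta_x}\Big)\bigg],
\label{metric}
\end{equation}
where ${\Omega=1-\alpha\,r\,x}$ and ${\rho^2=AD+BC=|Z|^2}$. We have rescaled $t$ and $\varphi$ to make the constant $C_f$ an overall factor. The Maxwell field is
\begin{equation}
F=\RE\big[(e+\ii g)\,\Phi\big],\qquad
\Phi=\frac{\dd r\wedge(A\,\dd t-B\,\dd\varphi)+\ii\,\dd x\wedge(C\,\dd t+D\,\dd\varphi)}{Z^2}\,.
\label{field}
\end{equation}

The \emph{PD solution} (see \cite{PD} and Eqs.~(16.5), (16.6) of \cite{GPbook}, whose $n/\omega$ we call $n'$) has acceleration $\alpha'$, charges $e',g'$, and
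\begin{align}
&A=1\,,\qquad B=\omega x^2,\qquad C=\omega\,,\qquad D=r^2,\qquad Z=r+\ii\,\omega x\,,\qquad C_f=1\,,\nonumber\\
&\Delta_x=k'+2n'x-\epsilon'x^2+2\alpha'm'x^3-\big[\alpha'^2(\omega^2k'+e'^2+g'^2)+\omega^2\Lambda/3\big]x^4,\label{PD}\\
&\Delta_r=\omega^2k'+e'^2+g'^2-2m'r+\epsilon'r^2-2\alpha'n'r^3-(\alpha'^2k'+\Lambda/3)\,r^4.\nonumber
\end{align}
We take two facts from these references. First, \eqref{PD} solves the Einstein-Maxwell-$\Lambda$ equations for all values of the constants. Second, its Weyl tensor either vanishes or is of type~D, with both principal null covectors in the plane spanned by $\dd r$ and ${A\,\dd t-B\,\dd\varphi}$.

By a \emph{PD black hole} we mean \eqref{PD} restricted to an interval of $x$ on which ${\Delta_x>0}$, bounded by two distinct zeros of $\Delta_x$, the axes. As in \cite{OPA2}, horizons are not required. If ${\alpha'\omega\ne0}$, the metric is regular in the coordinate $1/x$, so the interval may be any arc of the projective line. Otherwise it is to be bounded. We also include the charged Taub-NUT-(anti-)de~Sitter metric, which is a limit of \eqref{PD}. By construction, the GP metrics consist of this limit and of the PD black holes with a bounded interval \cite{GP2005,GP2006}.

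With ${b^2:=a^2+l^2}$, the \emph{canonical metric} is \eqref{metric} with
\begin{align}
A&=1+\alpha^2b^2x^2, & B&=2l\,x-a\,(1-x^2)\,,\nonumber\\
D&=r^2+b^2, & C&=2\alpha l\,r+a\,(1-\alpha^2r^2)\,,\label{ABCD}\\
Z&=r+\alpha b^2x+\ii\,\big[\,l+a\,x+\alpha r\,(l\,x-a)\big], & C_f&=(1+\alpha^2a^2)^{-1},\nonumber
\end{align}
and, writing ${\lambda:=C_f\Lambda/3}$,
\begin{align}
\Delta_x&=(1-x^2)\,P(x)\,,\qquad
P=1-2\alpha m\,x+\alpha^2k\,x^2+\lambda\big[4al\,x+(a^2+\alpha^2b^4)\,x^2\big],\label{Dx}\\
\Delta_r&=(1-\alpha^2r^2)(r^2-2m\,r+k)-\lambda\,r^2\big[(1+\alpha^2a^2)\,r^2+a^2+6l^2+\alpha^2b^4\big].\label{Dr}
\end{align}
The constant $k$ is tied to the charges by
\begin{align}
\big[1+\alpha^2(a^2-l^2)\big]\,k={}&(1+\alpha^2a^2)(e^2+g^2)+(a^2-l^2)(1-3\lambda l^2)\nonumber\\
&+\alpha^2b^4(1+\lambda l^2)+4\alpha\,a\,l\,m\,.\label{k}
\end{align}
This fixes $k$ in terms of ${m,a,l,\alpha,e,g,\Lambda}$, unless ${\alpha^2(l^2-a^2)=1}$. In that case $k$ is free and \eqref{k} constrains the other parameters. The parameters are \emph{admissible} if \eqref{k} holds and ${P>0}$ for ${|x|<1}$. We then put ${x=\cos\theta}$.

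\begin{theorem}\label{th:main}
For any value of $\Lambda$:
\begin{itemize}
\item[(a)] The canonical metric, with the field \eqref{field} and the relation \eqref{k}, solves the Einstein-Maxwell-$\Lambda$ equations.
\item[(b)] The canonical metrics with admissible parameters are exactly the PD black holes. The transformation is fractional-linear in $r$ and in $x$, linear in ${t,\varphi}$, and maps the whole angular interval onto ${[-1,1]}$.
\item[(c)] Two such metrics, not conformally flat, have isometric open subsets if and only if they have the same $k$ and $\Lambda$, and their parameters ${(\alpha,a,l,m)}$ differ by an even number of sign changes.
\end{itemize}
\end{theorem}

Thus ${\alpha^2,\,a^2,\,l^2,\,m^2,\,\alpha\,a\,l\,m,\,k,\,\Lambda}$ form a complete set of local invariants of the metric.

\subsection{Projective form of the accelerating metrics}
\label{sc:projective}

For a quadratic ${q(z)=c_0+2c_1z+c_2z^2}$ we write ${q(x,y)=c_0+c_1(x+y)+c_2\,xy}$. An asterisk denotes complex conjugation. When ${\alpha\ne0}$, let
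\begin{align}
&y=\frac1{\alpha r}\,,\qquad w=\frac{C_f}{\alpha^2}(\alpha t+\ii\varphi)\,,\qquad {\cal E}=\frac{\alpha^2}{C_f}(e+\ii g)\,,\nonumber\\
&q=A+\ii\alpha B\,,\qquad X(x)=\frac{\alpha^2\Delta_x}{C_f}\,,\qquad Y(y)=\frac{\Delta_r}{C_f\,r^4}\,.\label{dictionary}
\end{align}
Both \eqref{PD} and \eqref{ABCD} satisfy ${Z=r\,q(x,y)}$, ${D=r^2A(y)}$, ${C=\alpha^2r^2B(y)}$ and ${\Omega=\alpha r(y-x)}$. Therefore
\begin{align}
\dd s^2&=\frac1{(y-x)^2}\bigg[\,|q(x,y)|^2\Big(\frac{\dd x^2}{X}+\frac{\dd y^2}{Y}\Big)
+\frac{X\,[\IM(q(y)\,\dd w)]^2-Y\,[\RE(q(x)\,\dd w)]^2}{|q(x,y)|^2}\bigg],\nonumber\\
F&=\RE\bigg[{\cal E}\,\frac{[q(y)\,\dd x-q(x)\,\dd y]\wedge\dd w-[q^*(y)\,\dd x+q^*(x)\,\dd y]\wedge\dd w^*}{2\,q(x,y)^2}\bigg].\label{cov}
\end{align}

These expressions keep their form under two operations. One is a real M\"obius map ${\tilde z=h(z)}$, applied to both $x$ and $y$, with
\begin{equation}
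\tilde q(\tilde z)=h'(z)\,q(z)\,,\qquad \tilde X(\tilde z)=h'(z)^2X(z)\,,\qquad \tilde Y(\tilde z)=h'(z)^2\,Y(z)\,.\label{Mobius}
\end{equation}
Indeed, ${(\tilde y-\tilde x)^2=h'(x)h'(y)(y-x)^2}$, and ${q(x,y)/(y-x)}$ is invariant. The other is a scaling by a complex constant ${c\ne0}$,
\begin{equation}
(q,\,X,\,Y,\,w,\,{\cal E})\ \mapsto\ (c\,q,\ |c|^2X,\ |c|^2Y,\ w/c,\ c^2{\cal E})\,.\label{scaling}
\end{equation}

For quartics ${f=\sum f_jz^j}$ and ${\tilde f=\sum\tilde f_jz^j}$, the classical pairing
\begin{equation}
\langle f,\tilde f\rangle=f_0\tilde f_4+f_4\tilde f_0-\tfrac14(f_1\tilde f_3+f_3\tilde f_1)+\tfrac16f_2\tilde f_2
\end{equation}
is invariant under \eqref{Mobius}. With ${N:=q\,q^*}$, both operations thus preserve the conditions\footnote{For the A$^+$ metric, \eqref{sum} is Eq.~(33) of \cite{Podolsky2026}.}
\begin{align}
\RE[q(x)\,q^*(y)]&=|q(x,y)|^2,\label{iso}\\
X+Y&=-\tfrac13\Lambda\,N\,,\label{sum}\\
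|{\cal E}|^2&=-\langle X,N\rangle-\tfrac16\Lambda\,\langle N,N\rangle\,.\label{charge}
\end{align}
The two sides of \eqref{iso} differ by ${(x-y)^2\,[\RE(c_0c_2^*)-|c_1|^2]}$, so this is a single real condition. It expresses ${AD+BC=|Z|^2}$.

It also implies ${\dd\Phi=0}$. The coefficient of $\dd w$ in $F$ is a constant multiple of ${\dd[(x-y)/q(x,y)]}$, and the exterior derivative of the coefficient of $\dd w^*$ is proportional to ${\RE(c_0c_2^*)-|c_1|^2}$.

The PD solution has ${q=1+\ii\alpha'\omega z^2}$ and ${N=1+\alpha'^2\omega^2z^4}$, and satisfies \eqref{iso}--\eqref{charge} by inspection. Conversely, for ${q=1+\ii z^2}$, any quartics obeying \eqref{sum} and \eqref{charge} are those of \eqref{PD} with ${\alpha'=\omega=1}$.

For the canonical metric we introduce
\begin{equation}
u=\alpha a\,,\qquad v=\alpha l\,,\qquad \sigma=u^2+v^2,
\end{equation}
so that
\begin{align}
q=q_{uv}&:=1+\sigma z^2+\ii\,\big[2v\,z-u\,(1-z^2)\big],\label{quv}\\
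N&=1+u^2-4uv\,z+6v^2z^2+4uv\,z^3+(u^2+\sigma^2)\,z^4.\nonumber
\end{align}
Here ${\RE(c_0c_2^*)=v^2=|c_1|^2}$, which is \eqref{iso}. In ${C_f(X+Y)}$ the terms without $\lambda$ cancel and the others add up to $-\lambda N$, which is \eqref{sum}. For ${P=1+p_1x+p_2x^2}$, condition \eqref{charge} reads
\begin{align}
\alpha^2(1+u^2)(e^2+g^2)={}&(1+u^2-v^2)\,p_2+2uv\,p_1+v^2-u^2-\sigma^2\nonumber\\
&-\frac{\lambda}{\alpha^2}\big[(1+u^2)(u^2+\sigma^2)+4u^2v^2+3v^4\big],\label{charge-can}
\end{align}
where the last bracket is ${\frac12\langle N,N\rangle}$. Inserting $p_1,p_2$ from \eqref{Dx} turns this into \eqref{k}.

\subsection{The case ${\alpha=0}$: non-accelerating black holes}

Now ${\rho^2=r^2+(l+a\,x)^2}$, ${P=1+\frac13\Lambda(4al\,x+a^2x^2)}$ and ${k=e^2+g^2+(a^2-l^2)(1-\Lambda l^2)}$. Up to ${\varphi\to-\varphi}$ and a shift of $t$ by a multiple of $\varphi$, this is the Kerr-Newman-NUT-(anti-)de~Sitter metric (16.23) of \cite{GPbook}, \emph{with the same parameters}. The $\Lambda$-dependent redefinitions needed in \cite{OPA2} do not arise.

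\subsection{The case ${l=0}$: black holes without a Misner string}

The Killing vector whose norm vanishes on an axis ${x=x_i}$ is ${B(x_i)\,\partial_t+A(x_i)\,\partial_\varphi}$. A Misner string is absent when the vectors of the two axes are proportional. In the canonical metric they are ${\pm2l\,\partial_t+(1+\sigma)\,\partial_\varphi}$. Hence \emph{there is no Misner string if and only if} ${l=0}$.

In that case ${Z=(1-\ii\alpha a)(r+\ii a x)}$ and ${k=a^2+e^2+g^2}$. In terms of ${\phi=C_f(\alpha^2a\,t-\varphi)}$, the two 1-forms in \eqref{metric} are $C_f^{-1}$ times ${\dd t-a\sin^2\theta\,\dd\phi}$ and ${a\,\dd t-(r^2+a^2)\,\dd\phi}$. We obtain the accelerating Kerr-Newman-(anti-)de~Sitter metric (16.24) of \cite{GPbook}, again with the same parameters.

\subsection{The case ${a=0}$: accelerating NUT black holes}

Here ${(1-\alpha^2l^2)(k+l^2)=e^2+g^2+\frac13\Lambda l^4(3+\alpha^2l^2)}$, and
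\begin{align}
\Delta_x&=(1-x^2)\big[1-2\alpha m\,x+\alpha^2(k+\tfrac13\Lambda l^4)\,x^2\big],\nonumber\\
\Delta_r&=(1-\alpha^2r^2)(r^2-2m\,r+k)-\tfrac13\Lambda\,r^2\,(r^2+6l^2+\alpha^2l^4)\,.
\end{align}
For ${\Lambda=0}$ and ${\alpha^2l^2<1}$ this is Astorino's solution \cite{Astorino}, with ${e^2+g^2}$ rescaled by ${1-\alpha^2l^2}$. For ${\Lambda\ne0}$ the axes stay at ${x=\pm1}$, which is not so in the A$^+$ metric.

\section{Transformations to and from the Pleba\'nski-Demia\'nski metric}
\label{sc:PD}

The canonical metric is unchanged by each of the substitutions
\begin{equation}
(\varphi,a,l)\to-(\varphi,a,l)\,,\quad (x,\varphi,\alpha,a)\to-(x,\varphi,\alpha,a)\,,\quad
(r,\varphi,\alpha,a,l,m)\to-(r,\varphi,\alpha,a,l,m)\,.\label{signs}
\end{equation}
They generate all even sign changes of ${(\alpha,a,l,m)}$. We may thus assume ${\alpha,a\ge0}$.

\subsection{From the canonical metric to the PD metric}
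\label{sc:toPD}

Let ${\sigma\ne0}$, and define
\begin{equation}
R=\sqrt{a^2(1-\sigma)^2+4\alpha^2b^4}\,,\qquad
\gamma=\frac{2\alpha b^2}{R+a\,(1-\sigma)}\,,\qquad
\nu=\frac{\gamma\,v}{1+\gamma u}\,.\label{gamma}
\end{equation}
The constant $\gamma$ is the positive root of ${\sigma\gamma^2+u(1-\sigma)\gamma-\sigma=0}$. This equation implies
\begin{equation}
(1+\gamma u)\,\nu^2=\sigma-\gamma u\,,\qquad (1+\gamma u)(\sigma+\nu^2)=\sigma(1+\gamma^2)=\alpha\gamma R\,,\label{identities}
\end{equation}
and, by comparing coefficients,
\begin{equation}
(1+\ii\gamma)\,q_{uv}(z)=(1+\gamma u)\Big[(1-\nu z)^2+\frac{\ii}{\sigma\gamma}\,(\sigma z+\nu)^2\Big].
\end{equation}
The M\"obius map
\begin{equation}
z'=\frac{\sigma z+\nu}{\sqrt{\sigma\gamma}\,(1-\nu z)}\label{toPD}
\end{equation}
therefore takes $q_{uv}$ to ${\kappa\,(1+\ii z'^2)}$, where ${\kappa=\sqrt{\sigma/\gamma}\,(1-\ii\gamma)}$. We scale by ${c=1/\kappa}$. Since \eqref{sum} and \eqref{charge} are preserved, the result is the PD solution with ${\alpha'=\omega=1}$. Its coordinates are $x'$, ${r'=1/y'}$ and ${t'+\ii\varphi'=\kappa\,w}$, and
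\begin{equation}
\Delta'_x(x')=\frac{(\sigma+\nu^2)^2}{\sigma^2(1+\gamma^2)}\,\frac{X(x)}{(1-\nu x)^4}\,,\qquad e'+\ii g'=\frac{{\cal E}}{\kappa^2}\,.\label{PD-data}
\end{equation}

This proves Theorem~\ref{th:main}(a) for ${\sigma\ne0}$, and locates the principal null directions. Near ${\sigma=0}$, Eq.~\eqref{k} gives $k$ as a smooth function of the other parameters, so both statements extend there by continuity. Every admissible canonical metric is also a PD black hole: for ${\sigma\ne0}$ by \eqref{toPD}, for ${b=0}$ because it is \eqref{PD} with ${\omega=0}$, and for ${\alpha=0}$ because it is a GP metric.

\subsection{From the PD metric to the canonical metric}
\label{sc:fromPD}

The converse rests on the following normal form.

\begin{lemma}\label{lem:normal}
Let $q$ satisfy \eqref{iso} and have no zero in ${[z_-,z_+]}$. Consider the M\"obius maps of this interval onto ${[-1,1]}$ with ${z_\pm\mapsto\pm1}$. Exactly one of them, followed by exactly one scaling, brings $q$ to the form \eqref{quv}. In particular, $u$ and $v$ are unique.
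\end{lemma}

\noindent\emph{Proof.} Let ${\xi=\frac12(1+x)}$ and ${\eta=\frac12(1-x)}$, where $x$ is the new coordinate. The maps in question are
\begin{equation}
z=\frac{\mu\,z_+\,\xi+\mu^{-1}z_-\,\eta}{M}\,,\qquad M=\mu\,\xi+\mu^{-1}\eta\,,\qquad \mu>0\,.\label{boost}
\end{equation}
With ${q_\pm=q(z_\pm)}$ and ${q_0=q(z_+,z_-)}$, they transform $q$ into ${2/(z_+-z_-)}$ times
\begin{equation}
\mu^2q_+\,\xi^2+2q_0\,\xi\eta+\mu^{-2}q_-\,\eta^2.\label{q-boosted}
\end{equation}
This is to be proportional to
\begin{equation}
q_{uv}=(1+\sigma+2\ii v)\,\xi^2+2(1-\sigma-2\ii u)\,\xi\eta+(1+\sigma-2\ii v)\,\eta^2.\label{q-xi}
\end{equation}
The outer coefficients of \eqref{q-xi} have equal moduli, which forces ${\mu^4=|q_-/q_+|}$.

By \eqref{iso}, ${\RE(q_+q_-^*)=|q_0|^2\ge0}$. The outer coefficients of \eqref{q-boosted} can thus be written as ${n\,\ee^{\ii(\psi\pm\delta)}}$, with ${n=|q_+q_-|^{1/2}}$, ${|\delta|\le\pi/4}$ and a unique $\ee^{\ii\psi}$. Their sum in \eqref{q-xi} is positive, so the scaling must have the phase $\ee^{-\ii\psi}$. Condition \eqref{iso} now reads
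\begin{equation}
(n\sin\delta)^2+|\ee^{-\ii\psi}q_0|^2=(n\cos\delta)^2.
\end{equation}
Hence ${(n\sin\delta,\ \ee^{-\ii\psi}q_0)/(n\cos\delta)}$ is a point of the unit sphere in ${\mathbb R\times\mathbb C}$.

For \eqref{q-xi} this point is ${(2v,\ 1-\sigma-2\ii u)/(1+\sigma)}$. This is the inverse stereographic projection, which reaches every point except ${(0,-1)}$ exactly once. At ${(0,-1)}$ the quadratic \eqref{q-boosted} is a multiple of ${(\xi-\eta)^2=x^2}$. It vanishes inside the interval, which we have excluded. \hfill$\square$\\

Now take a PD black hole with ${\alpha'\ne0}$. Its quadratic ${1+\ii\alpha'\omega z^2}$ has no zero on the real projective line if ${\omega\ne0}$, and vanishes only at infinity if ${\omega=0}$. After a preliminary M\"obius map, if necessary, the angular interval is bounded and Lemma~\ref{lem:normal} applies. Its proof gives
\begin{equation}
u=-\frac{\IM(\ee^{-\ii\psi}q_0)}{H}\,,\qquad v=\frac{n\sin\delta}{H}\,,\qquad
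H:=n\cos\delta+\RE(\ee^{-\ii\psi}q_0)>0\,,\label{inverse1}
\end{equation}
and the scaling constant ${c=(z_+-z_-)\,\ee^{-\ii\psi}/H}$.

The transformed quartic vanishes at ${x=\pm1}$ and is positive in between. We can thus write it in a unique way as
\begin{equation}
\frac{4M^4}{H^2}\,X\big(z(x)\big)=\alpha^2(1+u^2)\,(1-x^2)(1+p_1x+p_2x^2)\,,\qquad \alpha>0\,.\label{inverse2}
\end{equation}
The remaining parameters are
\begin{equation}
a=\frac u\alpha\,,\qquad l=\frac v\alpha\,,\qquad m=\frac{4\lambda al-p_1}{2\alpha}\,,\qquad
k=\frac{p_2-\lambda(a^2+\alpha^2b^4)}{\alpha^2}\,.\label{inverse3}
\end{equation}
With them $\Delta_x$ is \eqref{Dx}. Then \eqref{sum} forces $\Delta_r$ to be \eqref{Dr}, and \eqref{charge} gives \eqref{k}. Equations \eqref{inverse1}--\eqref{inverse3} are the \emph{explicit inverse transformation}.

\subsection{The case ${\alpha'=0}$}

Here the reduction is that of \cite{GP2006}, which we recall with primed PD coordinates. If ${\omega\ne0}$, put
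\begin{equation}
\omega x'=c\,(l+a\,x)\,,\qquad r'=c\,r\,,\qquad t'=\frac{a\,t+b^2\varphi}{a\,c}\,,\qquad \varphi'=\frac{\omega\,\varphi}{a\,c^3}\,,
\end{equation}
where the products $ca$ and $cl$ are fixed by placing the axes at ${x=\pm1}$. Then ${\Delta_r=\Delta_r'/c^4}$ and ${\Delta_x=\omega^2\Delta'_x/(c^4a^2)}$, and we choose ${c>0}$ so that ${\Delta_x(0)=1}$.

By \eqref{PD}, the two leading terms of $\Delta_x$ are ${-\lambda(a^2x^4+4al\,x^3)}$. This fixes $\Delta_x$ to be \eqref{Dx} with ${\alpha=0}$. Its quadratic term gives ${\epsilon'/c^2=1-\lambda(a^2+6l^2)}$, and its value at ${x=-l/a}$ gives ${\omega^2k'/c^4=(a^2-l^2)(1-3\lambda l^2)}$. These relations yield \eqref{Dr} and \eqref{k}.

If ${\omega=0}$, the surfaces of constant ${t',r'}$ have constant positive curvature, and we obtain the case ${\alpha=a=l=0}$. The Taub-NUT limit is the case ${\alpha=a=0}$. This completes the proof of Theorem~\ref{th:main}(b).

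\section{Uniqueness of the parameters}
\label{sc:unique}

We must consider arbitrary local isometries, and not only transformations of the separated type used so far. The tool is the complex function
\begin{equation}
\chi=\frac Z\Omega\,,\qquad \Omega^2\chi_{,r}=A+\ii\alpha B\,,\qquad \Omega^2\chi_{,x}=\alpha D+\ii\,C\,.\label{chi}
\end{equation}
From now on we assume that ${\Delta_x>0}$ and, whenever isometries are discussed, that the metrics are not conformally flat. The next lemma applies to the canonical and PD metrics, and to the A$^+$ metric of Section~\ref{sc:A}. In each of them, reversing the signs of $\varphi$ and of the twist parameters ($a,l$ or $\omega$) replaces $\chi$ by $\chi^*$. We call this conjugation.

\begin{lemma}\label{lem:rigid}
Suppose that two of these metrics have isometric open subsets. After conjugating one of them if necessary, ${\tilde\chi=c\,\chi}$ with a constant $c$. Moreover ${\tilde r=f(r)}$ and, if $\chi$ depends on $x$, also ${\tilde x=h(x)}$, where $f$ and $h$ are real M\"obius maps and
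\begin{equation}
\tilde\Delta_r/\tilde C_f=|c|^2f'^2\,\Delta_r/C_f\,,\qquad \tilde\Delta_x/\tilde C_f=|c|^2h'^2\,\Delta_x/C_f\,.\label{Delta-law}
\end{equation}
If one acceleration vanishes, so does the other, and these maps are affine. Otherwise the data ${(q,X,Y)}$ of the two metrics are related by \eqref{Mobius} and \eqref{scaling}.
\end{lemma}

\noindent\emph{Proof.} We work on a small connected open set where the Weyl tensor is nonzero. An isometry preserves the timelike plane spanned by the principal null directions, and its orthogonal complement. It thus preserves, up to signs, their area forms
\begin{equation}
\varepsilon_1=C_f\,\Omega^{-2}\,\dd r\wedge(A\,\dd t-B\,\dd\varphi)\,,\qquad
\varepsilon_2=C_f\,\Omega^{-2}\,\dd x\wedge(C\,\dd t+D\,\dd\varphi)\,.
\end{equation}
Conjugation reverses only $\varepsilon_2$, so we can arrange that ${\varepsilon=\varepsilon_1+\ii\,\varepsilon_2}$ is preserved up to sign. The forms ${\chi^{-2}\varepsilon=C_f\Phi}$ and $\tilde\chi^{-2}\varepsilon$ are both closed (for zero acceleration, by continuity). Hence ${\dd(\chi^2/\tilde\chi^2)\wedge\varepsilon=0}$. Since ${\varepsilon\wedge\varepsilon\ne0}$, wedging with $\varepsilon$ is injective on 1-forms, and so ${\tilde\chi=c\,\chi}$.

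Projecting ${\dd\tilde\chi=c\,\dd\chi}$ onto the two planes gives
\begin{equation}
\tilde\chi_{,\tilde r}\,\dd\tilde r=c\,\chi_{,r}\,\dd r\,,\qquad \tilde\chi_{,\tilde x}\,\dd\tilde x=c\,\chi_{,x}\,\dd x\,.
\end{equation}
Thus ${\tilde r=f(r)}$. Either both of $\chi,\tilde\chi$ depend on the angular coordinate, in which case ${\tilde x=h(x)}$, or neither does. At a fixed generic angle, $\chi$ and $\tilde\chi$ are nonconstant M\"obius functions of $r$ and $\tilde r$. So $f$ is a M\"obius map, and the same argument applies to $h$. The relations \eqref{Delta-law} follow from ${g^{rr}=\Delta_r/(C_f|\chi|^2)}$ and ${g^{xx}=\Delta_x/(C_f|\chi|^2)}$.

If ${\chi_{,x}\equiv0}$, then \eqref{chi} shows that both accelerations vanish and ${f'=c}$. Otherwise, ${\tilde\chi(f(r),h(x))=c\,\chi(r,x)}$ is an identity of rational functions on a product of two projective lines, so ${(f,h)}$ maps poles to poles. For nonzero acceleration the poles form the irreducible curve ${y=x}$. For zero acceleration they form the two lines ${r=\infty}$ and ${x=\infty}$. The two cases cannot be mapped to each other, and in the second $f$ and $h$ are affine. In the first, ${\tilde y=h(y)}$. As ${\alpha\chi=q(x,y)/(y-x)}$, the data are then related by the map $h$ and the scaling $c\,\tilde\alpha/\alpha$. \hfill$\square$\\

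We can now prove Theorem~\ref{th:main}(c). Sufficiency is \eqref{signs}. For necessity, $\Lambda$ is fixed by the scalar curvature, and there are three cases.

\subsubsection*{$\bullet$ The case ${\alpha\ne0}$}

\noindent
The interval ${(-1,1)}$ is a connected component of ${\{X>0\}}$ and of ${\{\tilde X>0\}}$, so $h$ maps it onto itself. Using \eqref{signs} we may assume ${h(\pm1)=\pm1}$. Both quadratics have the form \eqref{quv}. By Lemma~\ref{lem:normal}, the map $h$ and the scaling are trivial, so ${\tilde u=u}$, ${\tilde v=v}$ and ${\tilde X=X}$. From ${X(0)=\alpha^2(1+u^2)}$ we get ${\tilde\alpha=\pm\alpha}$, and the last substitution in \eqref{signs} makes the sign positive. Then $a,l,m,k$ agree by \eqref{inverse3}.

\subsubsection*{$\bullet$ The case ${\alpha=0}$, ${a\ne0}$}

\noindent
Again we may assume ${h(\pm1)=\pm1}$, so the affine map $h$ is the identity. From ${\chi=r+\ii(l+a\,x)}$ we see that ${c=f'}$ is real and ${(\tilde r,\tilde a,\tilde l)=c\,(r,a,l)}$. At ${x=0}$, Eq.~\eqref{Delta-law} gives ${c^2=1}$. By \eqref{signs} we may take ${c=1}$, and then ${\tilde\Delta_r=\Delta_r}$ fixes $m$ and $k$.

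\subsubsection*{$\bullet$ The case ${\alpha=0}$, ${a=0}$}

\noindent
Now ${(\tilde r,\tilde l)=c\,(r,l)}$ with real $c$, and ${\tilde\Delta_r(c\,r)=c^4\Delta_r(r)}$. The quadratic terms give ${1-2\Lambda c^2l^2=c^2(1-2\Lambda l^2)}$. Hence ${c^2=1}$, and we conclude as before. Theorem~\ref{th:main} is proved.

\section{Transformations to and from the Griffiths-Podolsk\'y metric}
\label{sc:GP}

The GP metric, with barred parameters as in \cite{OPA2}, has ${\bar\rho^{\,2}=\bar r^2+(\bar l+\bar a\bar x)^2}$ and ${\bar\Omega=1-\beta\,\bar r\,(\bar l+\bar a\bar x)}$, where ${\beta=\bar\alpha/\omega}$. Its structure functions are $\bar Q(\bar r)$ and ${(1-\bar x^2)\bar P(\bar x)}$, normalized by ${\bar P(0)=1}$.

For ${\beta\ne0}$ and ${\bar a>0}$, its canonical parameters are given by \eqref{inverse1}--\eqref{inverse3} with
\begin{equation}
z=\bar l+\bar a\bar x\,,\qquad z_\pm=\bar l\pm\bar a\,,\qquad q=1+\ii\beta z^2,\qquad X=\beta^2\bar a^2(1-\bar x^2)\,\bar P\,.
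\end{equation}
The opposite direction has an obstruction.

\begin{theorem}\label{th:GP}
An admissible canonical metric with ${\sigma\ne0}$ has an open subset isometric to a part of a GP black hole if and only if
\begin{equation}
|l|\,(\alpha^2b^2-1)<|a|\,(\alpha^2b^2+1)\,.\label{GP-range}
\end{equation}
In that case, for ${\alpha>0}$, ${a\ge0}$ and with \eqref{gamma}, the transformation is
\begin{equation}
\bar x=\frac{x-\nu}{1-\nu x}\,,\qquad \bar r=S\,\sigma(1-\nu^2)\,\frac{r-\nu/\alpha}{\sigma+\nu\alpha\,r}\,,\qquad
S:=\sqrt{\frac{C_f\,(1+\gamma^2)}{(1-\nu^2)\,P(\nu)}}\,,
\end{equation}
and the GP parameters are
\begin{equation}
\bar a=\frac{S\,R}{1+\gamma u}\,,\qquad \bar l=\frac{S\,(1+\sigma)\,l}{1+\gamma u}\,,\qquad
\beta=\frac{\gamma}{S^2b^2(1-\nu^2)^2}\,,\label{GP-par}
\end{equation}
\begin{equation}
\bar e^2+\bar g^2=\frac{(1-\nu^2)^2}{P(\nu)^2}\,(e^2+g^2)\,,\qquad
\bar m=-\frac12\frac{\dd\bar Q}{\dd\bar r}\bigg|_{\bar r=0},\qquad
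\bar Q=\frac{1-\nu^2}{P(\nu)}\Big(\frac{\dd\bar r}{\dd r}\Big)^2\Delta_r\,.\label{GP-par2}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} The zeros of the real quadratic ${W=\frac12\IM(q^*\,\dd q/\dd z)}$ are covariant under \eqref{Mobius}, \eqref{scaling} and conjugation. For \eqref{PD} we have ${W=\alpha'\omega z}$, with zeros $0$ and $\infty$. For the canonical metric,
\begin{equation}
W=v+u(1+\sigma)\,z-\sigma v\,z^2\not\equiv0\,.
\end{equation}
The angular interval of a GP metric omits the zero at infinity. By Lemma~\ref{lem:rigid}, it is thus necessary that at least one zero of $W$ lies outside ${[-1,1]}$. For ${v=0}$ this is always so. For ${v\ne0}$ the zeros have opposite signs, and both lie in ${[-1,1]}$ exactly when ${v\,W(\pm1)\le0}$. This is the negation of \eqref{GP-range}.

Conversely, by \eqref{toPD} the zeros are $1/\nu$ and $-\nu/\sigma$, and ${\nu^2\le\sigma}$ by \eqref{identities}. Hence \eqref{GP-range} is equivalent to ${|\nu|<1}$, which also ensures ${P(\nu)>0}$. Equation \eqref{toPD} can then be written as ${x'=\tilde l+\tilde a\,\bar x}$, where
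\begin{equation}
\tilde a=\frac{\sigma+\nu^2}{\sqrt{\sigma\gamma}\,(1-\nu^2)}\,,\qquad \tilde l=\frac{\nu\,(1+\sigma)}{\sqrt{\sigma\gamma}\,(1-\nu^2)}\,.
\end{equation}
This is the affine substitution which defines the GP metric. It remains to rescale ${(\bar r,\bar a,\bar l)=L\,(r',\tilde a,\tilde l)}$. This gives ${\beta=L^{-2}}$, ${\bar Q=L^4\Delta'_r}$, ${\bar e+\ii\bar g=L^2(e'+\ii g')}$ and ${(1-\bar x^2)\bar P=L^2\Delta'_x/\tilde a^2}$. The point ${\bar x=0}$ is ${x=\nu}$, so ${\bar P(0)=1}$ and \eqref{PD-data} yield ${L=S\,b\,(1-\nu^2)/\sqrt\gamma}$. With \eqref{identities} we arrive at \eqref{GP-par} and \eqref{GP-par2}. \hfill$\square$\\

Only square roots occur, for every $\Lambda$. For ${a=0}$ we have ${\gamma=1}$ and ${\nu=\alpha l}$, and \eqref{GP-par} gives ${\beta\,(\bar l^2-\bar a^2)=1}$. This extends to charges and to $\Lambda$ the relation between the axes found in vacuum in Eq.~(3.47) of \cite{Hong1}. If also ${\Lambda=0}$, our $\bar a$ and $\bar l$ reduce to those in Section~III\,E of \cite{OPA2}, where ${a_0=P(\alpha l)/(1-\alpha^2l^2)}$.

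If \eqref{GP-range} fails, the constant and quartic coefficients of $\Delta'_x$ are both nonnegative. Their sum is ${-(e'^2+g'^2+\Lambda/3)}$. For ${\Lambda>0}$ this is impossible, so the GP metric is then complete. For ${\Lambda=0}$ both zeros of $W$ must be axes, which means ${a=0}$ and ${\alpha^2l^2=1}$.

For ${\Lambda<0}$, however, \emph{the GP metric misses an open set of parameters}. Take any ${u,v}$ strictly violating \eqref{GP-range}, and any $P$ close to $1$. Then \eqref{charge-can} gives ${e^2+g^2>0}$ for small $\alpha$. In these spacetimes $\rho$ vanishes at two different angles, and we do not claim that these singularities are hidden by horizons.

\section{Relation to the Astorino metric}
\label{sc:A}

\subsection{The general case}

The A$^+$ metric \cite{OPA1,OPA2}, whose parameters we mark by a subscript A, is \eqref{metric} with
\begin{equation}
q=1-d\,z^2+\ii\,(u_{\rm A}+2v_{\rm A}z+u_{\rm A}z^2)\,,\qquad d:=u_{\rm A}^2-v_{\rm A}^2\,,\qquad C_f=(1+u_{\rm A}^2)^{-1}.\label{qA}
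\end{equation}
The functions ${A,B,C,D,Z}$ follow from $q$ as in Section~\ref{sc:projective} (this $Z$ appears in \cite{Hong2}). Conditions \eqref{iso} and \eqref{sum} hold, and
\begin{align}
\Delta_x={}&(1-x^2)\Big(1-2\alpha_{\rm A}m_{\rm A}\,x+\big[d+\alpha_{\rm A}^2(e_{\rm A}^2+g_{\rm A}^2)\big]x^2\Big)\nonumber\\
&-\tfrac13C_f\Lambda\,x^2\Big(3l_{\rm A}^2+4a_{\rm A}l_{\rm A}\,x+\big[a_{\rm A}^2+\alpha_{\rm A}^2(a_{\rm A}^2-l_{\rm A}^2)^2\big]x^2\Big).\label{DxA}
\end{align}
For ${\alpha_{\rm A}\ne0}$, once the axes are located, \eqref{inverse1}--\eqref{inverse3} give the canonical parameters. We now ask which canonical metrics are obtained.

For any $q$ satisfying \eqref{iso}, with axes $z_\pm$, let ${U_\pm:=\RE(q_\pm\,q_0^*)}$. By \eqref{q-boosted}, the maps \eqref{boost} and the scalings multiply $U_\pm$ by $\mu^{\pm2}$ and by a common positive factor. The \emph{signs} of $U_\pm$ are therefore invariant. For the canonical metric,
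\begin{equation}
U_\pm=1-\sigma^2\mp4uv\,.\label{U}
\end{equation}
For ${z_\pm=\pm1}$ and any quadratic $P$ we have
\begin{align}
N&=|q_+|^2\xi^4+4U_+\,\xi^3\eta+6|q_0|^2\xi^2\eta^2+4U_-\,\xi\eta^3+|q_-|^2\eta^4,\nonumber\\
(1-z^2)P&=4\xi\eta\,\big[P(1)\,\xi^2+2P(1,-1)\,\xi\eta+P(-1)\,\eta^2\big].\label{xi-eta}
\end{align}
The pairing computed in the variables $\xi,\eta$ is 16 times the one computed in $z$, so that
\begin{equation}
-4\,\langle(1-z^2)P,\,N\rangle=P(1)\,U_-+P(-1)\,U_+-2P(1,-1)\,|q_0|^2.\label{charge-U}
\end{equation}

\subsection{The case ${\Lambda=0}$: exact range}

\begin{theorem}\label{th:A}
Let ${\Lambda=0}$. An admissible canonical metric has an open subset isometric to a part of an A$^+$ black hole with the angular interval ${(-1,1)}$ if and only if
\begin{equation}
a\,l=0\qquad\hbox{or}\qquad |1-\alpha^4b^4|>4\alpha^2|a\,l|\,.\label{A-range}
\end{equation}
If \eqref{A-range} fails and ${m^2<k}$, no open subset is isometric to any region of any A$^+$ metric.
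\end{theorem}

\noindent\emph{Proof.} For ${\alpha=0}$ both metrics are the Kerr-Newman-NUT metric, so let ${\alpha\ne0}$. The quadratic \eqref{qA} has ${q_0=1+d}$ and ${q_\pm=1-d+2\ii(u_{\rm A}\pm v_{\rm A})}$, so that ${U_+=U_-}$. By Lemma~\ref{lem:rigid}, the two numbers \eqref{U} must have the same sign or both vanish. This implies \eqref{A-range}.

Conversely, under \eqref{A-range} a map \eqref{boost} achieves ${U_+=U_-}$. The transformed $X$ is a positive multiple of ${(1-z^2)(1+p_1z+p_2z^2)}$, and positivity near the axes gives ${1+p_2\ge0}$.

If ${q_0\ne0}$, write ${U_\pm=j\,|q_0|^2}$. Then \eqref{charge} and \eqref{charge-U} give
\begin{equation}
(1+p_2)(1+j)\ge2\,.\label{j}
\end{equation}
Hence ${j>-1}$, and we can scale $q$ so that ${q_0=2/(1+j)=:1+d}$. It follows that ${\RE q_\pm=1-d}$. Define ${u_{\rm A}\pm v_{\rm A}=\frac12\IM q_\pm}$. Condition \eqref{iso} becomes ${u_{\rm A}^2-v_{\rm A}^2=d}$, so $q$ is \eqref{qA}, while \eqref{j} says that ${p_2\ge d}$.

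If ${q_0=0}$, then ${u=0}$ and ${v^2=1}$. Thus $q$ is already \eqref{qA} with ${d=-1}$, and again ${p_2\ge d}$. In both cases, $X(0)$, $p_1$ and $p_2$ determine real values of $\alpha_{\rm A}$, $m_{\rm A}$ and ${e_{\rm A}^2+g_{\rm A}^2\ge0}$.

Finally, if ${m^2<k}$, then $X$ has only two real zeros, both simple. By Lemma~\ref{lem:rigid} the same holds for any locally isometric A$^+$ metric. Its only region with ${\Delta_x>0}$, that is, with the correct signature, is then ${|x|<1}$. \hfill$\square$\\

A simple example is the vacuum PD metric with ${\alpha'=\omega=1}$, ${-2\le x\le\frac12}$ and
\begin{equation}
\Delta_x=(\tfrac12-x)(x+2)(x^2-2s\,x+1)\,,\qquad \Delta_r=(1-\tfrac12r)(1+2r)(r^2-2s\,r+1)\,.
\end{equation}
It is not flat, since ${m'+n'=-\frac32}$, and it has ${U_+=\frac34}$ and ${U_-=-3}$. For ${|s|<1}$ it is not contained in the A$^+$ family even locally. For ${1<s<\frac54}$ it has horizons at ${r=s\pm\sqrt{s^2-1}}$, which enclose the singularity ${r=0=x}$, and an acceleration horizon at ${r=2}$. This black hole is not an A$^+$ metric with the angular interval ${(-1,1)}$.

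\subsection{The case ${\alpha=a=0}$: Taub-NUT-de~Sitter}

By Lemma~\ref{lem:rigid} and \eqref{chi}, an A$^+$ metric locally isometric to this spacetime must have ${\alpha_{\rm A}=a_{\rm A}=0}$ and ${(r_{\rm A},l_{\rm A})=c\,(r,\pm l)}$ with real $c$. The quadratic coefficient of its $\Delta_r$ is ${1-\Lambda l_{\rm A}^2}$. Equation \eqref{Delta-law} gives ${1-\Lambda c^2l^2=c^2(1-2\Lambda l^2)}$, that is
\begin{equation}
c^2\,(1-\Lambda l^2)=1\,.
\end{equation}
The parameter map found for this case in \cite{OPA2} is thus the only possible one, and \emph{the Taub-NUT-de~Sitter spacetimes with ${\Lambda l^2\ge1}$ lie outside the A$^+$ family}.

\subsection{The case ${l_{\rm A}=0}$: a remaining Misner string}

Let ${x_-<0<x_+}$ be the axes of an A$^+$ metric with ${l_{\rm A}=0}$. Their Killing vectors are proportional if and only if
\begin{equation}
A(x_-)B(x_+)-A(x_+)B(x_-)=a_{\rm A}(1+u_{\rm A}^2)(x_+^2-x_-^2)=0\,.
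\end{equation}
Assume ${\Lambda\,\alpha_{\rm A}a_{\rm A}m_{\rm A}\ne0}$. If ${x_-=-x_+}$, the odd part of \eqref{DxA} vanishes at $x_+$, which forces ${x_+=1}$. But ${\Delta_x(1)=-\frac13\Lambda a_{\rm A}^2\ne0}$.

Hence \emph{these A$^+$ black holes have a Misner string although ${l_{\rm A}=0}$}. The effect can be seen at first order in $\Lambda$ in the expansion of the GP parameter $\tilde l$ in Section~III\,C of \cite{OPA2}.

\section{A bound on the acceleration}
\label{sc:bound}

Since $\alpha^2$, $a^2$ and $l^2$ are invariants, an inequality between them is a statement about the geometry.

\begin{theorem}\label{th:bound}
Let ${\Lambda\ge0}$, let the parameters be admissible, and let all zeros of $\Delta_r$ be real. Then
\begin{equation}
\alpha^4(a^2+l^2)^2\le1+4\alpha^2|a\,l|\,,\qquad\hbox{and hence}\qquad \alpha^2(a^2+l^2)\le1+\sqrt2\,.\label{bound}
\end{equation}
All values of ${\alpha a,\,\alpha l}$ satisfying the first inequality strictly occur for such solutions, already in vacuum with ${\Lambda=0}$.
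\end{theorem}

\noindent\emph{Proof.} We may assume ${\alpha\ne0}$. By \eqref{sum}, the quartic ${-Y=X+\frac13\Lambda N}$ is positive on ${(-1,1)}$, and all its zeros are real. It is therefore a product of four linear forms in $\xi,\eta$ with nonnegative coefficients. By the inequality of arithmetic and geometric means, its middle coefficient is at least 6 times the geometric mean of the outer two. With \eqref{xi-eta} and \eqref{iso} this gives
\begin{equation}
8\alpha^2C_f^{-1}P(1,-1)+2\Lambda|q_0|^2\ \ge\ 2\Lambda|q_+q_-|\ \ge\ 2\Lambda|q_0|^2,
\end{equation}
so ${P(1,-1)\ge0}$. Also ${P(\pm1)\ge0}$, and these three numbers do not all vanish.

If both $U_\pm$ were negative, then ${q_0\ne0}$ and \eqref{charge-U} would be negative. As ${\langle N,N\rangle\ge0}$, Eq.~\eqref{charge} would give ${|{\cal E}|^2<0}$. So one of the numbers \eqref{U} is nonnegative, which is the first inequality. The second follows from ${2|uv|\le\sigma}$.

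For the last claim, let ${\Lambda=0}$ and, using \eqref{signs}, ${uv\ge0}$. Then ${U_->0}$. Take ${P=(1+s_1x)(1+s_2x)}$ with ${|s_i|<1}$, so that ${P>0}$ on ${[-1,1]}$ and $\Delta_r$ has only real zeros. The expression \eqref{charge-U} tends to ${4U_->0}$ as ${(s_1,s_2)\to(1,1)}$, and to ${-4|q_0|^2<0}$ as ${(s_1,s_2)\to(1,-1)}$. It thus vanishes somewhere in the open square, and there ${e=g=0}$. \hfill$\square$\\

In particular, the whole region ${|1-\sigma^2|<4|uv|}$ excluded by Theorem~\ref{th:A} is occupied by vacuum solutions for which all four zeros of $\Delta_r$ are real.

\section{Conclusions and overview of the subcases}
\label{sc:conclusions}

We have classified the PD black holes with nonzero Weyl tensor up to local isometry, for any cosmological constant. The results are as follows.

\begin{itemize}
\item The canonical metric \eqref{metric}, \eqref{ABCD}--\eqref{k} covers the whole class, and its parameters are unique up to even sign changes of ${(\alpha,a,l,m)}$.

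\item Its axes are at ${x=\pm1}$, and ${l=0}$ is equivalent to the absence of a Misner string. The cases ${\alpha=0}$ and ${l=0}$ give the standard metrics with their standard parameters.

\item The maps to and from the PD and GP metrics are \eqref{toPD}, \eqref{GP-par} and \eqref{inverse1}--\eqref{inverse3}. The subcases of the map to the GP metric are listed in Table~\ref{tab:subcases}.

\item The equivalence stated in \cite{OPA1,OPA2} holds only on a part of the class. The GP metric misses an open set when ${\Lambda<0}$. The A$^+$ metric misses an open subset of the ${\Lambda=0}$ family, and also Taub-NUT-de~Sitter with ${\Lambda l^2\ge1}$.

\item For ${\Lambda\ge0}$, black holes with four horizons obey the sharp bound \eqref{bound}.
\end{itemize}

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
\ case\ & $\bar a$ & $\bar l$ & ${\beta=\bar\alpha/\omega}$\\
\hline\hline
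${\alpha=0}$ & $a$ & $l$ & $0$\\
\hline
${l=0}$ & $a$ & $0$ & $\alpha/a$\\
\hline
\ ${a=0}$, ${\alpha^2l^2<1}$\ & \ $2\alpha l^2S$\ & \ $(1+\alpha^2l^2)\,l\,S$\ & \ $1/(\bar l^2-\bar a^2)$\ \\
\hline
\end{tabular}
\caption{\label{tab:subcases} GP parameters in terms of the canonical ones, valid for any $\Lambda$. In the last row ${S^2=2/[(1-\alpha^2l^2)\,P(\alpha l)]}$.}
\end{center}
\end{table}

We have not determined the exact range of the A$^+$ metric for ${\Lambda\ne0}$. Our classification also leaves free the identifications of $t$ and $\varphi$, which fix the conical defects and are needed to relate the parameters to conserved charges.

\end{document}
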